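\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\def\pmod #1{\ ({\rm{mod}}\ #1)}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\sD{\mathscr D}
\def\sP{\mathscr P}
\def\sR{\mathscr R}
\def\bO{\mathbf O}
\def\ve{\varepsilon}
\def\Log{\operatorname{Log}}
\def\Sp{\operatorname{Sp}}
\def\Fr{\operatorname{Fr}}
\newcommand{\Ftwo}[4]{{}_2F_1\bigg[\begin{matrix}#1&#2\\&#3\end{matrix}\bigg|\,#4\bigg]}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic analogues of algebraic transformations]
{$p$-adic analogues of algebraic hypergeometric transformations, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

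\begin{abstract}
We prove that every algebraic transformation between series ${}_nF_{n-1}$ with rational parameters $0<\alpha_i<\beta_j\leq1$ has a $p$-adic analogue modulo $p^n$. It holds for all large primes in explicit residue classes, and for all large primes if the lower parameters equal $1$. For example, if $F(z)_{p-1}=\sum_{k<p}(\frac13)_k(\frac23)_kz^k/k!^2$ and $p\geq5$, then Ramanujan's cubic transformation becomes
$$
\sum_{\zeta^3=1}\frac{(1+2\zeta^pz^p)^2}{1+2\zeta z}\,F\bigg(1-\Big(\frac{1-\zeta z}{1+2\zeta z}\Big)^3\bigg)_{p-1}\equiv3F(z^3)_{p-1}\pmod{p^2}.
$$
Together with an analogue of Pfaff's transformation, this answers two questions of Mao and Pan. For the ${}_2F_1$ series in this range, and for symplectic series of any order, we also prove a converse modulo every power of $p$: each polynomial congruence with a free variable is a consequence of linear congruences between series that are related by a classical transformation. Up to the modulus $p^n$ we determine all such congruences.
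\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $\beta_n=1$, and put $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. We consider the {\it hypergeometric series}
\begin{equation}\label{series}
F(z)={}_nF_{n-1}\bigg[\begin{matrix}\alpha_1&\alpha_2&\ldots&\alpha_n\\&\beta_1&\ldots&\beta_{n-1}\end{matrix}\bigg|\,z\bigg]
=\sum_{k=0}^\infty\frac{(\alpha_1)_k\cdots(\alpha_n)_k}{(\beta_1)_k\cdots(\beta_n)_k}\,z^k .
\end{equation}
An {\it algebraic transformation} is an identity $F(f(z))=h(z)G(g(z))$ between two such series, in which $f$, $g$ and $h$ are algebraic functions. Two standard examples are Pfaff's transformation \cite[Theorem 2.2.5]{AAR}
\begin{equation}\label{Pfaff}
\Ftwo{\alpha}{\beta}{1}{z}=(1-z)^{-\alpha}\,\Ftwo{\alpha}{1-\beta}{1}{\frac z{z-1}}
\end{equation}
and Ramanujan's cubic transformation \cite{BB}
\begin{equation}\label{cubic}
\Ftwo{\frac13}{\frac23}{1}{1-\Big(\frac{1-z}{1+2z}\Big)^3}=(1+2z)\,\Ftwo{\frac13}{\frac23}{1}{z^3}.
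\end{equation}
Many others are listed in \cite{Vi}, and modular equations provide examples of arbitrarily large degree.

The {\it truncated series} $F(z)_N$ is the sum of the terms of (\ref{series}) with $k\leq N$. For a prime $p$ and $\alpha\in\Z_p$, let $\langle\alpha\rangle_p\in\{0,\ldots,p-1\}$ be the residue of $\alpha$. Extending congruences of Mortenson \cite{Mo}, Z.-H. Sun \cite{Su} showed that for odd $p$,
$$
\Ftwo{\alpha}{1-\alpha}{1}{z}_{p-1}\equiv(-1)^{\langle-\alpha\rangle_p}\,\Ftwo{\alpha}{1-\alpha}{1}{1-z}_{p-1}\pmod{p^2}.
$$
Mao and Pan \cite{MP} then found analogues modulo $p^2$ of a long list of identities, among them several linear and quadratic transformations. They observed that a two-term transformation usually turns into a congruence with three terms. Their method specializes a free parameter so that the series terminate, and the later local-global theorem of Pan, Tauraso and Wang \cite{PTW} also relies on free parameters. Two questions are left open in \cite[Section 2]{MP}: to find an analogue of (\ref{Pfaff}) for general $\alpha$ and $\beta$, and to find analogues of cubic transformations such as (\ref{cubic}).

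In another direction, Beukers and Vlasenko \cite{BV} related supercongruences to Frobenius matrices and to the excellent Frobenius lift $z\mapsto z^\sigma$. For a class of series with a modular parametrization, Beukers \cite{Be} proved that $F(z)\equiv F(z)_{p-1}F(z^\sigma)$ modulo $p^2$ or $p^3$. For hypergeometric functions over finite fields, transformations have been explained geometrically by Hoffman and Tu \cite{HT}.

This paper addresses the two general problems behind these results. Which transformations have $p$-adic analogues? Does every congruence with a free variable come from a transformation? We begin with the two questions of Mao and Pan. For $\alpha\in\Z_p$ we write Dwork's dash operation as
$$
\tilde\alpha=\frac{\alpha+\langle-\alpha\rangle_p}{p}.
$$

\begin{theorem}\label{first}
Let $p\geq5$ be a prime and let $z$ be an indeterminate.

\medskip\noindent
{\rm (i)} For all $\alpha,\beta\in\Z_p$,
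\begin{align*}
(\tilde\alpha-\tilde\beta)\,\Ftwo{\alpha}{\beta}{1}{z}_{p-1}
\equiv{}&\tilde\alpha\,(1-z)^{\langle-\beta\rangle_p}\,\Ftwo{1-\alpha}{\beta}{1}{\frac z{z-1}}_{p-1}\\
&-\tilde\beta\,(1-z)^{\langle-\alpha\rangle_p}\,\Ftwo{\alpha}{1-\beta}{1}{\frac z{z-1}}_{p-1}\pmod{p^2}.
\end{align*}

\noindent
{\rm (ii)} We have
\begin{multline*}
\sum_{\zeta^3=1}\frac{(1+2\zeta^pz^p)^2}{1+2\zeta z}\,\Ftwo{\frac13}{\frac23}{1}{1-\Big(\frac{1-\zeta z}{1+2\zeta z}\Big)^3}_{p-1}\\
\equiv3\cdot\Ftwo{\frac13}{\frac23}{1}{z^3}_{p-1}\pmod{p^2}.
\end{multline*}
\end{theorem}

For instance, for $p=5$ and $z=-1$ both sides of (ii) are $-6$ modulo $25$. Both parts are special cases of Theorem \ref{transfer}, which applies to transformations of any degree and order and needs neither a free parameter nor a modular parametrization. Theorems \ref{converse}--\ref{bound} go in the opposite direction. They are functional counterparts of Rosen's conjecture \cite{Ro} that all supercongruences between multiple harmonic sums are motivic.

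The proofs rest on two ideas. First, $F(z)_{p-1}$ is the value at the constant function $1$ of an explicit differential operator $\Lambda$ of infinite order. This operator maps solutions of the equation with parameters $\tilde\alpha_i,\tilde\beta_j$ to solutions of the original equation, so it defines a Frobenius structure. Such a structure is unique up to a scalar, by a principle due to Dwork \cite{Dw89}, and is therefore respected by every transformation. Modulo $p^n$ the order of $\Lambda$ drops below $n$. This produces congruences with $n+1$ terms, and explains the three terms in \cite{MP}.

For the converse we treat infinitely many primes at once, in an ultraproduct. There the truncated series solve inhomogeneous differential equations in characteristic zero, and $p$ is a nilpotent constant. After a logarithm has been adjoined, a suitable deformation of $z^p$ is a constant too. Differential Galois theory then controls all algebraic relations, to every order in $p$. Differential equations have been used before to study a single truncated series modulo $p$, for instance by Ghosh and Ward \cite{GW}.

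\section{Main results}

Call the series (\ref{series}) {\it separated} if its parameters are rational and
$$
0<\alpha_i<\beta_j\leq1\qquad\text{for all }i,j.
$$
This includes all series with rational upper parameters in $(0,1)$ and lower parameters $1$. For $n=2$ it covers every hyperbolic Schwarz triangle with rational angles. With $\theta=z\,d/dz$, the series is annihilated by
$$
L_F=B(\theta)-zA(\theta),\qquad A(x)=\prod_{i=1}^n(x+\alpha_i),\quad B(x)=\prod_{j=1}^n(x+\beta_j-1).
$$

Let $D$ be a common denominator of all parameters under discussion, and let $p\nmid D$. If $u\in(0,1]\cap\frac1D\Z$, then $\tilde u$ is the element of the same set with $p\tilde u-u\in\Z$. Let $\tilde F$ be the series with parameters $\tilde\alpha_i,\tilde\beta_j$. It depends only on $p$ modulo $D$. Call $p$ {\it admissible} if $p>2n$, $p\nmid D$ and $\tilde F$ is separated, and put
$$
c=\min_j\,\langle-\beta_j\rangle_p .
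$$
Every prime $p>2n$ with $p\equiv1\pmod D$ is admissible. If all $\beta_j=1$, then every prime $p>2n$ not dividing $D$ is admissible, and $c=p-1$.

Let $X$ be a smooth projective geometrically connected curve over a number field $K_0$, with function field $K$. Fix a nonconstant $t\in K$ and put $\partial=d/dt$. For nonconstant $f\in K$, let $V(F,f)$ be the space of all $y(f)$ with $L_Fy=0$. By a {\it transformation} we mean an equality
\begin{equation}\label{transformation}
h_1V(F_1,f_1)=h_2V(F_2,f_2)=\cdots=h_mV(F_m,f_m),
\end{equation}
where the $F_i$ are separated of order $n$ and $h_i\in K^\times$. In other words, all these spaces are annihilated by the same monic operator $L\in K[\partial]$ of order $n$. Repetitions are allowed. By Lemma \ref{irreducible} the operators involved are irreducible, so any identity $h_1F_1(f_1)=\cdots=h_mF_m(f_m)$ implies (\ref{transformation}).

We shall prove in Section \ref{sectiontransfer} that if $p$ is admissible for all the $F_i$, then (\ref{transformation}) has a companion
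\begin{equation}\label{companion}
\tilde h_1V(\tilde F_1,f_1)=\cdots=\tilde h_mV(\tilde F_m,f_m),\qquad \tilde h_i\in K^\times.
\end{equation}
We fix the $\tilde h_i$ once for each class of $p$ modulo $D$. In practice (\ref{companion}) is the given formula with the parameters changed, and if $\tilde F_i=F_i$ for all $i$ we take $\tilde h_i=h_i$.

Choose a prime of $K_0$ above $p$, with completed local ring $W$. Call $p$ {\it good} if the following conditions hold.

\medskip\noindent
(a) $W$ is unramified over $\Z_p$, and $X$ has a smooth proper model $\cX$ over $W$.

\medskip\noindent
(b) There is a divisor $\cS\subset\cX$, finite and \'etale over $W$, such that $t$ and all $f_i$, $1-f_i$, $h_i$, $\tilde h_i$ are invertible on $\cU=\cX\setminus\cS$.

\medskip\noindent
(c) The differentials $dt$ and $df_i$ are nonzero modulo $p$.

\medskip\noindent
All large primes are good. Congruences are taken in the completion $\cO=\cO_p$ of the local ring of $\cX$ at the generic point of its special fibre. This is a discrete valuation ring with uniformizer $p$, and for $K=\Q(z)$ we get the usual congruences between rational functions. A {\it Frobenius lift} is a ring endomorphism $\sigma$ of $\cO$ with $\sigma(u)\equiv u^p\pmod p$ for all $u$. There is exactly one with $\sigma(t)=t^p$.

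\begin{theorem}\label{transfer}
Suppose that {\rm(\ref{transformation})} holds. Let $p$ be admissible and good, and let $\sigma$ be a Frobenius lift. Then there are $\lambda_0\in\cO^\times$, $\lambda_1,\ldots,\lambda_{n-1}\in\cO$ and constants $\kappa_1,\ldots,\kappa_m\in W^\times$ such that
\begin{equation}\label{main}
h_i\,F_i(f_i)_{c_i+pN}\equiv\kappa_i\sum_{j=0}^{n-1}p^j\lambda_j\,\sigma\Big(\partial^j\big(\tilde h_i\,\tilde F_i(f_i)_N\big)\Big)\pmod{p^n}
\end{equation}
for every $i$ and every $N\geq0$ with $\tilde F_i(z)_N\in\Z_p[z]$.

If all lower parameters equal $1$, then {\rm(\ref{main})} holds for every $N\geq0$ modulo $p^n(N+1)^n$. If moreover there is $x\in X(K_0)$ with $f_i(x)=0$ and $h_i(x)=\tilde h_i(x)=1$ for all $i$, then we may take all $\kappa_i=1$.
\end{theorem}

The $\lambda_j$ do not depend on $i$ or $N$, so they can be eliminated. Given integers $N_i$ allowed in (\ref{main}), put
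\begin{equation}\label{yi}
y_i=h_i\,F_i(f_i)_{c_i+pN_i},\qquad \tilde y_i=\tilde h_i\,\tilde F_i(f_i)_{N_i}.
\end{equation}
In the basic case $N_i=0$ we simply have $\tilde y_i=\tilde h_i$.

\begin{corollary}\label{determinant}
Under the hypotheses of Theorem \ref{transfer}, if $1\leq r\leq n$ and $r<m$, then
$$
\det\Big(\kappa_i^{-1}y_i,\ \sigma(\tilde y_i),\ \sigma(\partial\tilde y_i),\ \ldots,\ \sigma(\partial^{r-1}\tilde y_i)\Big)_{1\leq i\leq r+1}\equiv0\pmod{p^r}.
$$
\end{corollary}

Indeed, modulo $p^r$ the first column is a combination of the others. The cofactors of that column are images of Wronskians under $\sigma$, so for large $p$ the congruence is nontrivial as soon as $r$ of the $\tilde y_i$ are linearly independent. This can always be arranged, even for a transformation with only two sides: use the first side with $N=0,1,\ldots,n-1$ and the second side once. The result expresses $F_2(f_2)_{c_2}$ modulo $p^n$ through truncations of $F_1(f_1)$. In particular, every modular equation for the complete elliptic integral has an analogue modulo $p^2$.

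Here is an example of order three. Write
$$
G_a(z)={}_3F_2\bigg[\begin{matrix}a&1-a&\frac12\\&1&1\end{matrix}\bigg|\,z\bigg].
$$
Bailey's two cubic transformations \cite{Ba} and Whipple's quadratic transformation \cite[(3.1.15)]{AAR} give
\begin{align}\label{Bailey}
G_{\frac12}(z)&=(1-4z)^{-\frac12}\,G_{\frac16}\bigg(\frac{-27z}{(1-4z)^3}\bigg)
=\Big(1-\frac z4\Big)^{-\frac12}G_{\frac16}\bigg(\frac{27z^2}{(4-z)^3}\bigg)\notag\\
&=(1-z)^{-\frac12}\,G_{\frac14}\bigg(\frac{-4z}{(1-z)^2}\bigg).
\end{align}

\begin{theorem}\label{orderthree}
For each prime $p>11$ we have, in $\Z_p[[z]]$,
\begin{align*}
45\,G_{\frac12}(z)_{p-1}\equiv{}&\frac{(1-4z^p)^{\frac52}}{(1-4z)^{\frac12}}\,G_{\frac16}\bigg(\frac{-27z}{(1-4z)^3}\bigg)_{p-1}\\
&+64\,\frac{(1-\frac14z^p)^{\frac52}}{(1-\frac14z)^{\frac12}}\,G_{\frac16}\bigg(\frac{27z^2}{(4-z)^3}\bigg)_{p-1}\\
&-20\,\frac{(1-z^p)^{\frac52}}{(1-z)^{\frac12}}\,G_{\frac14}\bigg(\frac{-4z}{(1-z)^2}\bigg)_{p-1}\pmod{p^3}.
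\end{align*}
\end{theorem}

We now come to the converse. Call $F$ {\it symplectic} if the Zariski closure of the monodromy group of $L_F$ has identity component $\Sp_n$. Every separated ${}_2F_1$ is symplectic, by Lemma \ref{irreducible}. So are the fourteen ${}_4F_3$ series of Calabi--Yau type studied in \cite{LTYZ}.

Let $F_1,\ldots,F_m$ be any separated symplectic series of order $n$. Let $f_1,\ldots,f_m\in K$ be nonconstant, and fix $N_1,\ldots,N_m\geq0$. We no longer assume (\ref{transformation}). Write $i\sim j$ if $V(F_i,f_i)=hV(F_j,f_j)$ for some algebraic function $h$, and let $[i]$ be the class of $i$. After enlarging $K$ we may assume that $f_i^{1/D}\in K$, and choose $h_i\in K^\times$ so that (\ref{transformation}) holds within each class. Let $\sP$ be an infinite set of admissible good primes in one residue class modulo $D$. We take $\sigma(t)=t^p$, define $y_i$ and $\tilde y_i$ by (\ref{yi}), and ignore finitely many primes whenever convenient.

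The coefficients of a congruence must be restricted in some way, since $y_i$ itself lies in $\cO_p$. We allow a large supply of them. Consider the ring generated by the following sequences indexed by $p\in\sP$:
\begin{equation}\label{generators}
u\quad(u\in K),\qquad \sigma(a_p)\quad(a_p\in\cO_p\text{ arbitrary}),\qquad \ell_p(u)=\frac1p\log\frac{u^p}{\sigma(u)}\quad(u\in K^\times).
\end{equation}
A sequence is {\it elementary} if it is a quotient of two elements of this ring whose denominator is a unit for all $p$. Thus arbitrary constants, such as values of the $p$-adic gamma function, are elementary. So are $p$-integral rational functions of $t^p$ of any degree and, modulo any fixed power of $p$, the powers $u^p$ with $u\in K$.

\begin{theorem}\label{converse}
Let $r\geq1$, and let $P(Y_1,\ldots,Y_m)$ be a polynomial with elementary coefficients. Suppose that
\begin{equation}\label{hypothesis}
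P(y_1,\ldots,y_m)\equiv0\pmod{p^r}\qquad\text{for all large }p\in\sP.
\end{equation}
Then there are integers $0\leq e_1,\ldots,e_m\leq r$ and linear polynomials
$$
l_j=\sum_{i\sim j}\sigma(a_{ji})Y_i-b_j\qquad(1\leq j\leq m),
$$
with $b_j$ elementary, for which the following holds on an infinite subset of $\sP$.

\medskip\noindent
{\rm (i)} The matrix $(a_{ji})$ is invertible over $\cO_p$, and $l_j(y_1,\ldots,y_m)\equiv0\pmod{p^{e_j}}$.

\medskip\noindent
{\rm (ii)} $P\equiv\sum_\nu d_\nu\,l_1^{\nu_1}\cdots l_m^{\nu_m}\pmod{p^r}$, where the $d_\nu$ are elementary and satisfy
$$
p^{\nu_1e_1+\cdots+\nu_me_m}\,d_\nu\equiv0\pmod{p^r}.
$$
\end{theorem}

So (\ref{hypothesis}) is a formal consequence of linear congruences, each of which involves only series related by classical transformations. Up to the modulus $p^n$ there is an explicit criterion, which says that nothing holds beyond Theorem \ref{transfer}.

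\begin{theorem}\label{criterion}
Let $r\leq n$, let $\kappa_i$ be the constants given by Theorem \ref{transfer} for each class, and let $Z_{[i],j}$ be indeterminates. Then {\rm(\ref{hypothesis})} holds if and only if, for all large $p\in\sP$, the substitution
$$
Y_i=\kappa_i\sum_{j=0}^{n-1}p^j\sigma(\partial^j\tilde y_i)\,Z_{[i],j}
$$
turns $P$ into a polynomial whose coefficients are all divisible by $p^r$.
\end{theorem}

\begin{corollary}\label{independent}
Suppose that no two of the pairs $(F_i,f_i)$ are related by a transformation. Then, for any $r$, {\rm(\ref{hypothesis})} implies that all coefficients of $P$ are divisible by $p^r$ for all large $p\in\sP$.
\end{corollary}

Finally, the modulus of a congruence is bounded in terms of its degree and the number of series. Let $\gamma_i$ be the lower parameter of $F_i$, possibly $\beta_n=1$, for which $\tilde\gamma_i$ is least. Put $g_i=f_i^{N_i+\tilde\gamma_i}\in K$. If the lower parameters are $1$ and $N_i=0$, then $g_i=f_i$.

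\begin{theorem}\label{bound}
Suppose that $g_i/g_j$ is nonconstant whenever $i\sim j$ and $i\neq j$. Let $P$ have degree $d$ and be nonzero modulo $p$ for all $p\in\sP$. If {\rm(\ref{hypothesis})} holds, then
$$
r\leq d\,(m+n-1).
$$
\end{theorem}

In particular, such truncated series satisfy no algebraic relation to all $p$-adic orders. Linear growth in $m$ is unavoidable, as (\ref{difference}) below shows. All these theorems concern a free variable. They say nothing about congruences that hold only at a special argument such as $z=1$, and the converse is not claimed for series that are not symplectic.

Section \ref{sectionlemmas} contains two lemmas on a single series. Theorem \ref{transfer} is proved in Section \ref{sectiontransfer}, and Theorems \ref{first} and \ref{orderthree} are deduced from it in Section \ref{sectionexamples}. Sections \ref{sectionultra} and \ref{sectionconverse} are devoted to the converse.

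\section{Two auxiliary lemmas}\label{sectionlemmas}

The first lemma follows from the classification of Beukers and Heckman \cite{BH}.

\begin{lemma}\label{irreducible}
If $F$ is separated, then the Zariski closure of the monodromy group of $L_F$ has identity component $\operatorname{SL}_n$, $\Sp_n$ or, with $n\geq3$, $\operatorname{SO}_n$. In particular $L_F$ remains irreducible over the field of algebraic functions.
\end{lemma}

\begin{proof}
The sets $\{e^{2\pi i\alpha_j}\}$ and $\{e^{2\pi i\beta_j}\}$ lie on disjoint arcs of the unit circle, so their convex hulls are disjoint. The group is therefore irreducible \cite[Proposition 3.3]{BH}. Its determinant has finite image, and it is infinite because the two sets do not interlace \cite[Corollary 4.7]{BH}.

Suppose that it is imprimitive. By \cite[Theorems 5.3 and 5.8]{BH}, either each of the two sets contains a coset of a nontrivial group of roots of unity, or $n=2$ and the sets are $\{a,-a\}$ and $\{b,b'\}$ with $a^2=bb'$. In the first case both convex hulls contain $0$, and in the second both contain $(b+b')/2$. So the group is primitive, and \cite[Theorem 6.5]{BH} applies.
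\end{proof}

Now let $p$ be admissible, let $\nu_p$ be the $p$-adic order, and put $\rho=1-\frac1p-\frac1{p-1}$. Since $p>2n$,
\begin{equation}\label{rho}
\lceil\rho j\rceil\geq\min\{j,n\}\qquad(j\geq0).
\end{equation}
Let $\sR$ be the ring of series $\sum_jw_jx^j\in\Z_p[[x]]$ with $\nu_p(w_j)\geq\rho j$ for all $j$. Its units are the elements with $w_0\in\Z_p^\times$. Morita's gamma function satisfies $\Gamma_p(u+px)\in\sR^\times$ for $u\in\Q\cap\Z_p$; see \cite[Proposition 13]{LR}. For $s\in\Z$ define
$$
q_s(x)=\prod_{i=1}^n\frac{\Gamma_p(\alpha_i+px)\,\Gamma_p(\beta_i)}{\Gamma_p(\alpha_i)\,\Gamma_p(\beta_i+px)}\cdot\frac{(\alpha_i+px)_s}{(\beta_i+px)_s},
$$
where $(u)_{-k}=1/((u-1)\cdots(u-k))$ for $k>0$. Expansions of hypergeometric coefficients by means of such quotients are also used in \cite{LTYZ}. Let $\sigma_z$ be the substitution $z\mapsto z^p$, put $s_0=c+1-p$, and define
$$
\Lambda=\sum_{s=s_0}^{c}z^s\,\sigma_z\,q_s(\theta),\qquad\text{so that}\qquad\Lambda(z^k)=\sum_{s=s_0}^cq_s(k)\,z^{pk+s}.
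$$

\begin{lemma}\label{block}
We have $q_s\in\sR$ for $s_0\leq s\leq c$, and
\begin{equation}\label{truncation}
\Lambda\big(\tilde F(z)_N\big)=F(z)_{c+pN}\qquad(N\geq0).
\end{equation}
Moreover, there is $w\in\sR^\times$ such that
\begin{equation}\label{intertwining}
L_F\,\Lambda=p^nz^{s_0}\,\sigma_z\,w(\theta)\,L_{\tilde F}.
\end{equation}
\end{lemma}

\begin{proof}
For every parameter $u$ we have $\langle-u\rangle_p=\lceil p\tilde u\rceil-1$. As $\tilde F$ is separated, this gives
$$
\langle-\alpha_i\rangle_p\leq c\leq\langle-\beta_j\rangle_p\qquad\text{for all }i,j.
$$
Hence $\beta_j+k$ is a unit for $0\leq k<c$, and $\alpha_i+k$ is a unit for $s_0\leq k<0$. This proves that $q_s\in\sR$ in the stated range.

Let $\tilde A,\tilde B$ be the polynomials attached to $\tilde F$. From the definition of $q_s$ and the identity
$$
(u+px)_p=-p(\tilde u+x)\,\frac{\Gamma_p(u+px+p)}{\Gamma_p(u+px)}
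$$
we obtain
\begin{equation}\label{recurrences}
B(px+s+1)\,q_{s+1}(x)=A(px+s)\,q_s(x),\qquad q_{s+p}(x)=\frac{\tilde A(x)}{\tilde B(x+1)}\,q_s(x+1).
\end{equation}
The coefficient of $z^s$ in $F$ is $q_s(0)$, also for $s<0$, where both vanish. By the second relation, $q_{pk+s}(0)$ is $q_s(k)$ times the coefficient of $z^k$ in $\tilde F$. This is (\ref{truncation}).

Up to a unit of $\sR$, the product $B(px+s_0)q_{s_0}(x)$ equals $\prod_j\prod_{k=c-p}^{-1}(\beta_j+px+k)$. For each $j$ exactly one factor is not a unit, namely $p(x+\tilde\beta_j-1)$. Thus
$$
B(px+s_0)\,q_{s_0}(x)=p^n\tilde B(x)\,w(x)\qquad\text{with }w\in\sR^\times.
$$
By (\ref{recurrences}), the sum $L_F\Lambda(z^k)$ telescopes to
\begin{multline*}
B(pk+s_0)\,q_{s_0}(k)\,z^{pk+s_0}-B(pk+p+s_0)\,q_{s_0+p}(k)\,z^{pk+p+s_0}\\
=p^nz^{s_0}\big(\tilde B(k)\,w(k)\,z^{pk}-\tilde A(k)\,w(k+1)\,z^{p(k+1)}\big).
\end{multline*}
So both sides of (\ref{intertwining}) agree on $z^k$ for all $k\geq0$, and these values determine the operators.
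\end{proof}

We note two consequences. First, $L_{\tilde F}(\tilde F(z)_N)$ is a nonzero rational multiple of $z^{N+1}$. So for fixed $N$ and large admissible $p$,
\begin{equation}\label{inhomogeneous}
L_F\big(F(z)_{c+pN}\big)\in p^n\,\Z_p^\times\cdot z^{c+1+pN}.
\end{equation}
Second, if $p>2r$ then each $q_s$ occurring in $\Lambda$ is congruent modulo $p^r$ to a polynomial of degree less than $r$. Hence
\begin{equation}\label{difference}
\sum_{k=0}^r(-1)^k\binom rk z^{-pk}\Lambda(z^k)\equiv0\pmod{p^r}.
\end{equation}
By (\ref{truncation}), this is a linear congruence modulo $p^r$ between $r+1$ truncations of $F$.

\section{The $p$-adic transformation I: Theorem \ref{transfer}}\label{sectiontransfer}

Let $p$ be admissible and good. The conditions on $h_i$ and $\tilde h_i$ are not needed until the proof of Theorem \ref{transfer} itself. Let $\sD$ be the set of operators $\sum_{j\geq0}\mu_j\,\sigma\partial^j$ on $\cO$, with $\mu_j\in\cO$ tending to $0$. The $\mu_j$ are determined by the values of the operator on the powers of $t$. Since $\partial\sigma=\partial(\sigma t)\,\sigma\partial$, the set $\sD$ is a bimodule over $\cO[\partial]$. Any other Frobenius lift $\sigma'$ is given by Taylor's formula
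\begin{equation}\label{Taylor}
\sigma'=\sum_{j\geq0}\frac{(\sigma't-\sigma t)^j}{j!}\,\sigma\partial^j,
\end{equation}
because both sides are Frobenius lifts that agree on $t$.

Let $\Lambda_i$ be the operator of Lemma \ref{block} for $F_i$, with $z$ replaced by $f_i$, with $\theta$ replaced by $(f_i/\partial f_i)\partial$, and with $\sigma_z$ replaced by the Frobenius lift that sends $f_i$ to $f_i^p$. Since $\nu_p(p^j/j!)\geq\rho j$, formula (\ref{Taylor}) shows that $\Lambda_i\in\sD$ and that its coefficients satisfy
\begin{equation}\label{growth}
\nu_p(\mu_j)\geq\rho j.
\end{equation}
This bound is preserved by multiplication with elements of $\cO$ on either side. Also $\mu_0=\Lambda_i(1)=F_i(f_i)_{c_i}$ is a unit, because $f_i$ is nonconstant modulo $p$.

Let $L_i,\tilde L_i\in K[\partial]$ be the monic operators with solution spaces $V(F_i,f_i)$ and $V(\tilde F_i,f_i)$. Their coefficients lie in $\cO$. Put $M_i=K[\partial]/K[\partial]L_i$, define $\tilde M_i$ likewise, and keep these names for the corresponding modules over $\cO$ and $\cO[1/p]$. Division on the right identifies $\sD/\sD\tilde L_i$ with the pullback $\sigma^*\tilde M_i$. By (\ref{intertwining}), the rule $Q\mapsto Q\Lambda_i$ defines a horizontal map
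$$
\phi_i:M_i\longrightarrow\sigma^*\tilde M_i .
$$
We have $\partial^j\Lambda_i\equiv(\partial^j\mu_0)\,\sigma\pmod p$. So the image of $\phi_i$ modulo $p$ is the line spanned by the class of $\sigma$.

We use two known results on overconvergent isocrystals.

\medskip\noindent
{\bf (A)} (Dwork \cite{Dw90}; see \cite[Section 4]{Ke}.) Let the parameters of $F$ lie in $\Q\cap\Z_p$, with no $\alpha_i-\beta_j\in\Z$. Then the connection of $L_F$ is isomorphic to the pullback by $\sigma_z$ of the connection of $L_{\tilde F}$, outside closed discs of radius less than $1$ around $0,1,\infty$. For our parameters $u\mapsto\tilde u$ has finite order, so both connections have Frobenius structures. They thus define overconvergent isocrystals on $\mathbb P^1_{\mathbb F_p}\setminus\{0,1,\infty\}$.

\medskip\noindent
{\bf (B)} (Baldassarri and Chiarellotto \cite{BC}.) Consider a connection on the generic fibre of $\cU$ with regular singularities and exponents in $\Q\cap\Z_p$. If it defines an overconvergent isocrystal on the special fibre, then its de Rham cohomology and its rigid cohomology agree. In particular, each of its overconvergent horizontal sections is algebraic.

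\begin{lemma}\label{unique}
Let $\eta:M_1\to M_2$ and $\tilde\eta:\tilde M_1\to\tilde M_2$ be isomorphisms of differential modules over $K$. Then $\phi_2\circ\eta=\kappa\,(\sigma^*\tilde\eta)\circ\phi_1$ for a nonzero constant $\kappa\in W[1/p]$.
\end{lemma}

\begin{proof}
We first check that the map defined by $\Lambda$ on the $z$-line is overconvergent. The coefficient of $\sigma_z\theta^j$ in $\Lambda$ is a combination of $z^{s_0},\ldots,z^c$ that is divisible by $p^{\lceil\rho j\rceil}$. Modulo $L_{\tilde F}$, the power $\theta^j$ is a combination of $1,\theta,\ldots,\theta^{n-1}$ whose coefficients are polynomials over $\Z_p$ in $1/(1-z)$ of degree at most $j$. So the matrix of the map converges for $z\neq0,\infty$ with $|1-z^p|_p>p^{-\rho}$, as required.

Each $f_i$ is a morphism from $\cU$ to $\mathbb P^1\setminus\{0,1,\infty\}$. By (A) and pullback, $M_i$ and $\tilde M_i$ define overconvergent isocrystals $M_i^\dagger$ and $\tilde M_i^\dagger$ on the special fibre of $\cU$, and $M_i^\dagger\cong\Fr^*\tilde M_i^\dagger$, where $\Fr$ is the absolute Frobenius. The pullback of the map just considered is a morphism $M_i^\dagger\to\Fr^*\tilde M_i^\dagger$. Its realization over $\cO[1/p]$ is $\phi_i$, since the realizations of $\Fr^*$ by different lifts are identified through (\ref{Taylor}).

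The horizontal maps $\eta^{\pm1}$ and $\tilde\eta^{\pm1}$ have no poles where the connections are nonsingular, so they are isomorphisms of isocrystals. Thus $\phi_2\circ\eta$ and $(\sigma^*\tilde\eta)\circ\phi_1$ are nonzero elements of
$$
\operatorname{Hom}(M_1^\dagger,\Fr^*\tilde M_2^\dagger)\cong\operatorname{End}(M_1^\dagger).
$$
By (B) and Lemma \ref{irreducible}, this space has dimension one. A finite extension of scalars in (A) or (B) does not affect the dimension.
\end{proof}

\begin{lemma}\label{multiplier}
Let $F_1,F_2$ be separated. If $M_1\cong M_2$ over $K$, then $V(F_1,f_1)=hV(F_2,f_2)$ for some $h\in K^\times$.
\end{lemma}

\begin{proof}
Let $\eta$ be an isomorphism, and write $\eta(1)=\sum_{j<n}a_j\partial^j$ with $a_j\in K$. Take a large prime $p\equiv1\pmod D$. Then $\tilde M_i=M_i$, and $\eta$ is invertible over $\cO$. Apply Lemma \ref{unique} with $\tilde\eta=\eta$. Both composite maps are integral and nonzero modulo $p$, so $\kappa$ is a unit and their images modulo $p$ coincide. These images are spanned by $\sigma$ and by $\sum_j\sigma(a_j)\sigma\partial^j$. Hence $a_1,\ldots,a_{n-1}$ vanish modulo infinitely many primes, so they are zero. We may take $h=a_0$.
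\end{proof}

We can now justify (\ref{companion}). By Levelt's theorem \cite[Theorem 3.5]{BH}, the monodromy representation of $L_F$ is given by the companion matrices of the polynomials with roots $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$. Take an automorphism of $\C$ that sends $e^{2\pi iu}$ to $e^{2\pi i\tilde u}$ for all $u\in\frac1D\Z$. It carries the monodromy representation of each $M_i$ to that of $\tilde M_i$. The $M_i$ are isomorphic by (\ref{transformation}), so the $\tilde M_i$ have isomorphic monodromy. Having regular singularities, they are isomorphic over $\C(X)$. They are then isomorphic over $K$, because they are irreducible and horizontal maps commute with extension of constants. Lemma \ref{multiplier} now gives (\ref{companion}).

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $L$ and $\tilde L$ be the monic operators belonging to (\ref{transformation}) and (\ref{companion}), and put $\Psi_i=h_i\Lambda_i\tilde h_i^{-1}$. By (\ref{rho}) and (\ref{growth}), division on the right gives
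\begin{equation}\label{division}
\Psi_i=\Phi_i+p^nR_i\tilde L,\qquad \Phi_i=\sum_{j=0}^{n-1}p^j\lambda_{ij}\,\sigma\partial^j,
\end{equation}
with $R_i\in\sD$, $\lambda_{ij}\in\cO$ and $\lambda_{i0}\in\cO^\times$.

Apply Lemma \ref{unique} to the isomorphisms $M_1\to M_i$ and $\tilde M_1\to\tilde M_i$ that send $1$ to $h_i/h_1$ and to $\tilde h_i/\tilde h_1$. It says that $\Psi_i$ and $\kappa_i\Psi_1$ have the same remainder for some constant $\kappa_i$. Thus $\Phi_i=\kappa_i\Phi_1$, and $\kappa_i=\lambda_{i0}/\lambda_{10}$ is a unit. Put $\lambda_j=\lambda_{1j}$. With the notation (\ref{yi}) and $N_i=N$, formulas (\ref{truncation}) and (\ref{division}) give
\begin{equation}\label{exact}
y_i=\Psi_i(\tilde y_i)=\kappa_i\Phi_1(\tilde y_i)+p^nR_i(\tilde L\tilde y_i).
\end{equation}
This proves (\ref{main}).

Suppose that all lower parameters are $1$. Then $\tilde F_i\in\Z_p[[z]]$, and $L_{\tilde F_i}(\tilde F_i(z)_N)$ is $-(N+1)^n$ times the term of degree $N+1$ in $\tilde F_i$. So $(N+1)^n$ divides $\tilde L\tilde y_i$, and (\ref{exact}) gives the larger modulus.

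Finally, let $x$ be as in the theorem, and let $v$ be a local parameter along the section of $\cS$ through $x$. Then $f_i\in vW[[v]]$ and $h_i,\tilde h_i\in1+vW[[v]]$. The series $y=h_iF_i(f_i)$ is the only power series solution of $L$ with constant term $1$, so it is independent of $i$. The same holds for $\tilde y=\tilde h_i\tilde F_i(f_i)$. For fixed $a$, the ring $\cO/p^a$ embeds in $(W/p^a)((v))$. Formula (\ref{Taylor}), applied with the parameter $v$ and the lift $v\mapsto v^p$, shows that $\Phi_1$ extends to a $v$-adically continuous operator on this ring. Letting $N+1$ run through the powers of $p$ in (\ref{exact}), we get $y\equiv\kappa_i\Phi_1(\tilde y)\pmod{p^a}$ for all $i$ and $a$. Since $y$ is a unit, $\kappa_i=\kappa_1=1$.
\end{proof}

By (\ref{intertwining}) and (\ref{division}), the $\lambda_j$ constructed here also satisfy
\begin{equation}\label{solutions}
L\bigg(\sum_{j=0}^{n-1}p^j\lambda_j\,\sigma(\partial^ju)\bigg)\equiv0\pmod{p^n}\qquad\text{for all }u\in\cO.
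\end{equation}

\section{The $p$-adic transformation II: Theorems \ref{first} and \ref{orderthree}}\label{sectionexamples}

In each case we apply Theorem \ref{transfer} with $t=z$ and $N=0$. All arguments vanish at a point above $z=0$ where the multipliers equal $1$, so all $\kappa_i=1$.

\begin{proof}[Proof of Theorem \ref{first}]
(i) Both sides are continuous in $\alpha,\beta\in\Z_p$. So we may assume that $\alpha,\beta\in(0,1)$ are rational, with a common denominator $D$ prime to $p$. Let $K=\Q(u)$ with $u^D=1-z$, and let $\sigma(u)=u^p$. The prime $p$ is good, with $\cS$ given by $u=0$, $u=\infty$ and $u^D=1$.

We use (\ref{Pfaff}) and the same formula with $\alpha$ and $\beta$ interchanged. The three multipliers are $1$, $(1-z)^{-\alpha}$ and $(1-z)^{-\beta}$. The dash of $1-\alpha$ is $1-\tilde\alpha$, so the companion multipliers are $1$, $(1-z)^{-\tilde\alpha}$ and $(1-z)^{-\tilde\beta}$. Divide (\ref{main}) by $\sigma(\tilde h_i)$ and put $\mu=p\lambda_1(1-z)^{-p}$. Modulo $p^2$ we obtain
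\begin{align*}
\Ftwo{\alpha}{\beta}{1}{z}_{p-1}&\equiv\lambda_0,\\
(1-z)^{\langle-\alpha\rangle_p}\,\Ftwo{\alpha}{1-\beta}{1}{\frac z{z-1}}_{p-1}&\equiv\lambda_0+\tilde\alpha\mu,\\
(1-z)^{\langle-\beta\rangle_p}\,\Ftwo{1-\alpha}{\beta}{1}{\frac z{z-1}}_{p-1}&\equiv\lambda_0+\tilde\beta\mu.
\end{align*}
It remains to eliminate $\lambda_0$ and $\mu$.

(ii) Let $F$ be the series in (\ref{cubic}), so that $\tilde F=F$. Take $K=\Q(\sqrt{-3},z)$ and $\sigma(z)=z^p$, and put $f_\zeta=1-(1-\zeta z)^3/(1+2\zeta z)^3$. By (\ref{cubic}), $F(z^3)=(1+2\zeta z)^{-1}F(f_\zeta)$ for each cube root of unity $\zeta$. Every $p\geq5$ is good, with $\cS$ given by $z=0$, $z=\infty$, $z^3=1$ and $z^3=-\frac18$. So (\ref{main}) gives $F(z^3)_{p-1}\equiv\lambda_0$ and
$$
\frac{(1+2\zeta^pz^p)^2}{1+2\zeta z}\,F(f_\zeta)_{p-1}\equiv(1+2\zeta^pz^p)\lambda_0-2\zeta^pp\lambda_1\pmod{p^2}.
$$
The sum of the right side over $\zeta$ is $3\lambda_0$.
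\end{proof}

\begin{proof}[Proof of Theorem \ref{orderthree}]
The series in (\ref{Bailey}) are unchanged by the dash operation, and the multipliers are $h_a=(1-az)^{-1/2}$ with $a\in\{0,4,\frac14,1\}$. Let $K$ be generated over $\Q(z)$ by the $h_a$. The four arguments take the values $0,1,\infty$ only for
$$
z\in\Big\{0,\ \infty,\ 1,\ -1,\ 4,\ \frac14,\ -8,\ -\frac18\Big\}.
$$
These points are distinct modulo every $p>11$, and they contain the branch points of $K/\Q(z)$. So the Kummer cover $X$ has good reduction, and $p$ is good.

Take $\sigma(z)=z^p$. For $0\leq j\leq2$,
$$
(1-az^p)^{\frac52}\,\sigma(\partial^jh_a)=\Big(\frac12\Big)_j\,a^j(1-az^p)^{2-j}.
$$
Hence the right side of (\ref{main}), multiplied by $(1-az^p)^{5/2}$, is a polynomial $Q(a)$ of degree at most $2$. Every such polynomial satisfies $45\,Q(0)=Q(4)+64\,Q(\frac14)-20\,Q(1)$.
\end{proof}

\section{The converse I: passage to characteristic zero}\label{sectionultra}

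We return to the setting of Theorem \ref{converse}. For a class $I$ of indices, let $L_I\in K[\partial]$ be the monic operator with solution space $V_I=h_iV(F_i,f_i)$, where $i\in I$.

Fix $r\geq1$ and a nonprincipal ultrafilter on $\sP$. Let $\bO$ be the ultraproduct of the rings $\cO_p/p^r$, and let $\ve\in\bO$ be the class of the sequence $(p)$. Then $\ve^r=0$, and every nonzero element of $\bO$ is a unit times $\ve^e$ for a unique $e<r$. The ring $\bO$ contains $K$, so its residue field $\Omega_0$ has characteristic zero. The maps $\sigma$ and $\vartheta=t\partial$ act on $\bO$, and $\vartheta\sigma=\ve\sigma\vartheta$.

Adjoin an indeterminate $T$ with $\vartheta T=1$, and let $\bO^+$ be the localization of $\bO[T]$ at the prime ideal $(\ve)$. Its residue field is $\Omega=\Omega_0(T)$. For $a\in\bO$ and $u\in K^\times$ define the finite sums
\begin{align*}
\tau(a)&=\sum_{j\geq0}\frac{(-\ve T)^j}{j!}\,\sigma(\vartheta^ja),\\
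\Log u&=\ell_p(u)-\sum_{j\geq1}\frac{\ve^{j-1}(-T)^j}{j!}\,\sigma\Big(\vartheta^{j-1}\frac{\vartheta u}u\Big).
\end{align*}
Then $\tau$ is a ring homomorphism, $\Log(uu')=\Log u+\Log u'$, and $\Log t=T$. We have
\begin{equation}\label{tau}
\vartheta\tau(a)=0,\qquad\vartheta\Log u=\frac{\vartheta u}u,\qquad u^p=\tau(u)\exp(\ve\Log u).
\end{equation}
The first two identities follow by telescoping, using $\vartheta\ell_p(u)=\vartheta u/u-\sigma(\vartheta u/u)$. The third follows from Taylor's formula for $\log(\tau(u)/\sigma(u))$.

The group $K^\times/K_0^\times$ embeds in the group of divisors, so it is free. Let $u_1,u_2,\ldots$ represent a basis, and put $T_a=\Log u_a$.

\begin{lemma}\label{field}
There are subfields $C\subset E$ of $\bO^+$, stable under $\partial$, with the following properties.

\medskip\noindent
{\rm (i)} $\tau(\bO)=C[\ve]$, and $C$ maps isomorphically onto the field of constants of $\Omega$.

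\medskip\noindent
{\rm (ii)} $E=CK(T_1,T_2,\ldots)$, and the $T_a$ are algebraically independent over $CK$.

\medskip\noindent
{\rm (iii)} The ring $E[\ve]=E\oplus\ve E\oplus\cdots\oplus\ve^{r-1}E$ contains $T$ and all elementary sequences. Each of its elements is a quotient of polynomials in $T$ with elementary coefficients, with denominator nonzero modulo $\ve$.
\end{lemma}

\begin{proof}
The constants of $\cO_p/p$ are the $p$-th powers. So the constants of $\Omega_0$ form the image of $\sigma(\bO)$, which is also the image of $\tau(\bO)$. On $\cO_p/p$ we have $\vartheta^p=\vartheta$, so $\vartheta a=1$ has no solution there, and none in $\Omega_0$. Hence $\Omega$ has the same constants as $\Omega_0$. The ring $\tau(\bO)$ is local, with nilpotent maximal ideal $(\ve)$ and residue characteristic zero. It therefore has a coefficient field $C$, which proves (i). Since $\sigma(W)=W$, all sequences of constants lie in $\tau(\bO)$. In particular $K_0\subset C$.

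Inside $\Omega$, the differential field $K$ and the constants $C$ are linearly disjoint over $K_0$. By Ostrowski's theorem (see \cite{Ko}), an algebraic relation over $CK$ between the images of the $T_a$ would make a nontrivial $C$-linear combination of the forms $du_a/u_a$ exact. Taking residues, we would get a linear relation between the divisors of the $u_a$, which is impossible. So the homomorphism from the polynomial ring over $C\otimes_{K_0}K$ to $\bO^+$, given by the $T_a$, is injective modulo $\ve$. It extends to the fraction field, and we let $E$ be the image. This proves (ii).

Each $\Log u$ is an integral combination of the $T_a$ plus a sequence of constants, so it lies in $E[\ve]$. In particular $T\in E[\ve]$. Then $\sigma(a)=\sum_j(\ve T)^j\tau(\vartheta^ja)/j!$ lies in $E[\ve]$, and hence so does $\ell_p(u)$. An element of $E[\ve]$ that is nonzero modulo $\ve$ is invertible in $E[\ve]$. This proves the first assertion of (iii). The second holds because $\tau(a)$ and $\Log u$ are polynomials in $T$ with elementary coefficients.
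\end{proof}

We identify $C$ and $E$ with their images in $\Omega$. The next lemma is an inhomogeneous form of the independence theorems of Kolchin \cite{Ko} and of Beukers, Brownawell and Heckman \cite{BBH}.

\begin{lemma}\label{Galois}
Each $L_I$ is injective on $E$. Suppose that for each class $I$ we are given $\xi_{I,1},\ldots,\xi_{I,m_I}\in\Omega$, linearly independent over $C$ modulo $E$, with $L_I\xi_{I,j}\in E$. Then the family of all $\xi_{I,j}$ is algebraically independent over $E$.
\end{lemma}

\begin{proof}
We may extend the constants so that $C$ is algebraically closed. We may also enlarge $\Omega$, without new constants, so that it contains a full solution space of each $L_I$, which we again call $V_I$.

Consider first the joint differential Galois group of the $L_I$ over $\overline\Q K$. Its identity component projects onto each $\Sp(V_I)$. The $V_I$ are pairwise nonisomorphic as modules for it, by Lemma \ref{multiplier} applied to finite extensions of $K$. The Lie algebra $\mathfrak{sp}_n$ is simple and has only inner automorphisms. So by the Goursat--Kolchin--Ribet lemma \cite[Section 1.8]{Ka}, the identity component is $\prod_I\Sp(V_I)$. Extending the constants to $C$ does not change the group. Adjoining the primitives $T_a$ replaces it by a normal subgroup with commutative quotient. Hence the Galois group $G$ over $E$ still has identity component $\prod_I\Sp(V_I)$. In particular $V_I\cap E=0$.

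Let $H$ be the Galois group over $E$ of the Picard--Vessiot extension generated by the $V_I$ and the $\xi_{I,j}$, and let $U$ be the kernel of $H\to G$. The map $g\mapsto(g\xi_{I,j}-\xi_{I,j})$ identifies $U$ with a $G$-submodule of $\bigoplus_IV_I^{m_I}$. The $V_I$ are irreducible and pairwise nonisomorphic. So after an invertible $C$-linear change of the $\xi_{I,j}$ within each class, we have $U=\bigoplus_IV_I^{k_I}$, supported on the indices $j\leq k_I$.

For $j>k_I$, the map $g\mapsto g\xi_{I,j}-\xi_{I,j}$ is an algebraic cocycle of the reductive group $G$, hence a coboundary. Thus $\xi_{I,j}=v_{I,j}+b_{I,j}$ with $v_{I,j}\in V_I$ and $b_{I,j}\in E$. By hypothesis the $v_{I,j}$ are linearly independent for each $I$. Extend them to a basis of $V_I$, regarded as a row vector $\mathbf v_I\in\Omega^n$.

Suppose that a nonzero polynomial over $E$ vanishes at the $\xi_{I,j}$. Apply the elements of $U$. Since each $V_I$ is an infinite subset of $\Omega$, the relation holds identically in the variables with $j\leq k_I$. So some nonzero polynomial over $E$ vanishes at $(\mathbf v_I)_I$. It then vanishes at $(\mathbf v_Ig_I)_I$ for all $C$-points $(g_I)$ of $\prod_I\Sp(V_I)$, and by Zariski density for all $\Omega$-points. But a symplectic group is transitive on nonzero vectors. So the polynomial is zero, a contradiction.
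\end{proof}

We shall use algebraic independence in the following form, which follows by factoring out the largest power of $\ve$ that divides all coefficients.

\medskip\noindent
$(*)$ If elements of $\bO^+$ are algebraically independent over $E$ modulo $\ve$, and a polynomial over $E[\ve]$ takes at them a value divisible by $\ve^e$, then all its coefficients are divisible by $\ve^e$.

\section{The converse II: Theorems \ref{converse}, \ref{criterion} and \ref{bound}}\label{sectionconverse}

We have $c_i+1+pN_i=1-\gamma_i+p(N_i+\tilde\gamma_i)$. So (\ref{inhomogeneous}) and (\ref{tau}) give
\begin{equation}\label{source}
L_{[i]}\,y_i=\ve^n\,w_i\,\chi_i\exp(\ve\Log g_i)\in E[\ve].
\end{equation}
Here $w_i$ is a unit of $C[\ve]$. The function $\chi_i\in K^\times$ is such that $L_{[i]}b=\chi_i$ is equivalent to $L_{F_i}(b/h_i)=z^{1-\gamma_i}$ in the variable $z=f_i$.

\begin{proof}[Proof of Theorem \ref{converse}]
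Any lift of a $C$-basis of $\Omega$ is a basis of $\bO^+$ over $C[\ve]$. Choosing it to contain a $C$-basis of $E$, we see that $\bO^+/E[\ve]$ is free over $C[\ve]$. For each class $I$, apply the theory of elementary divisors to the images of the $y_i$, $i\in I$, in this module. We obtain an invertible block diagonal matrix $(\tau(a_{ji}))$ over $C[\ve]$, elements $b_j\in E[\ve]$ and $\xi_j\in\bO^+$, and integers $0\leq e_j\leq r$, such that the polynomials $l_j=\sum_{i\sim j}\tau(a_{ji})Y_i-b_j$ satisfy
\begin{equation}\label{Smith}
l_j(y_1,\ldots,y_m)=\ve^{e_j}\xi_j .
\end{equation}
Moreover, in each class the $\xi_j$ with $e_j<r$ have $C$-linearly independent images in $\Omega/E$.

The coefficients $\tau(a_{ji})$ are constants. So by (\ref{source}), the image of $L_{[j]}\xi_j$ in $\bO^+/E[\ve]$ is killed by $\ve^{e_j}$. If $e_j<r$, this image is therefore divisible by $\ve$, that is, $L_{[j]}\xi_j$ lies in $E$ modulo $\ve$. By Lemma \ref{Galois}, the $\xi_j$ with $e_j<r$ are algebraically independent over $E$ modulo $\ve$.

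Expand $P=\sum_\nu d_\nu\,l_1^{\nu_1}\cdots l_m^{\nu_m}$ with $d_\nu\in E[\ve]$. By (\ref{hypothesis}) and (\ref{Smith}),
$$
\sum_\nu d_\nu\,\ve^{\nu_1e_1+\cdots+\nu_me_m}\,\xi_1^{\nu_1}\cdots\xi_m^{\nu_m}=0.
$$
In the terms that involve an index with $e_j=r$, the power of $\ve$ is already zero. So $(*)$ gives
\begin{equation}\label{coefficients}
\ve^{\nu_1e_1+\cdots+\nu_me_m}\,d_\nu=0\qquad\text{for all }\nu.
\end{equation}

It remains to remove $T$. Only finitely many denominators occur above, and each is a polynomial in $T$ that is nonzero modulo $\ve$. Substitute for $T$ a rational integer at which all of them are units. By Lemma \ref{field}(iii), the $b_j$ and $d_\nu$ become elementary. Each $\tau(a_{ji})$ becomes an element of $\sigma(\bO)$ with the same residue modulo $\ve$, so the matrix stays invertible. We now have finitely many identities in $\bO$. They hold for all $p$ in some member of the ultrafilter, which is an infinite set.
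\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Sufficiency follows from Theorem \ref{transfer}. Suppose that (\ref{hypothesis}) holds but the stated condition fails for infinitely many $p$. Replace $\sP$ by the set of these primes, and form $\bO$ with the modulus $p^n$. By $(*)$, it suffices to show that the elements $\lambda_{I,j}$, constructed in Section \ref{sectiontransfer} for the various classes $I$, are algebraically independent over $E$ modulo $\ve$.

Write $\sigma(t)-\tau(t)=\ve\delta$, where $\delta\in E[\ve]$ and $\delta\equiv t^pT\pmod\ve$. Put $\Phi_I=\sum_j\ve^j\lambda_{I,j}\,\sigma\partial^j$. For $0\leq s<n$, the binomial theorem gives
$$
\sum_{a=0}^s\binom sa(-\tau(t))^{s-a}\,\Phi_I(t^a)=s!\,\ve^s\xi_{I,s},\qquad\text{where}\quad\xi_{I,s}=\sum_{j=0}^s\lambda_{I,j}\frac{\delta^{s-j}}{(s-j)!}.
$$
By (\ref{solutions}), $L_I$ annihilates the left side. Since $s<n$, we get $L_I\xi_{I,s}=0$ in $\Omega$.

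As $\lambda_{I,0}$ is a unit, the image of $\xi_{I,s}$ in $\Omega_0[T]$ has degree exactly $s$. So these images are linearly independent over $C$ for each $I$. They remain so modulo $E$, because $L_I$ is injective on $E$. By Lemma \ref{Galois} they are algebraically independent over $E$. The $\lambda_{I,j}$ are obtained from them by an invertible triangular substitution over $E$, so they are independent as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independent}]
Otherwise we may shrink $\sP$ so that $P\not\equiv0\pmod{p^r}$ for every $p\in\sP$. Each $l_j$ in Theorem \ref{converse} involves only $Y_j$, with a unit coefficient. Also $\tilde y_j\in K^\times$ is a unit for large $p$. By Theorem \ref{criterion} with $r=1$, the value of $l_j$ cannot vanish modulo infinitely many $p$. Hence all $e_j=0$, and all $d_\nu$ are divisible by $p^r$. This is a contradiction.
\end{proof}

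\begin{proof}[Proof of Theorem \ref{bound}]
We keep the notation of the proof of Theorem \ref{converse}, before $T$ was removed. Some $d_\nu$ with $\nu_1+\cdots+\nu_m\leq d$ is a unit, so (\ref{coefficients}) gives $r\leq d\max_je_j$. It suffices to show that $e_j<m+n$ for all $j$.

Suppose that $e_j\geq m+n$, and put $I=[j]$. Applying $L_I$ to (\ref{Smith}) and using (\ref{source}), we find
$$
\ve^n\sum_{i\in I}w_i'\,\chi_i\exp(\ve S_i)\equiv L_Ib_j\pmod{\ve^{m+n}}.
$$
Here the $w_i'\in C[\ve]$ have residues $\bar w_i\in C$ that are not all zero, and $S_i$ is the integral linear form in the $T_a$ that expresses $g_i$ in the basis $(u_a)$. The $S_i$ are distinct by hypothesis. Choose an integral combination $\nabla$ of the derivations $\partial/\partial T_a$ for which the integers $\nabla S_i$ are distinct. These derivations commute with $L_I$, since $\vartheta T_a\in K$. For $0\leq s<m$, take the coefficient of $\ve^{n+s}$ and apply $\nabla^s$. This gives
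$$
\sum_{i\in I}\bar w_i\,(\nabla S_i)^s\,\chi_i\in L_I(E).
$$
By Vandermonde's determinant, $\chi_i=L_Ib$ for some $i\in I$ and $b\in E$. Then $L_I$ annihilates every $\partial b/\partial T_a$, so $b\in CK$ by Lemma \ref{Galois}.

Thus $L_{F_i}y=z^{1-\gamma_i}$ has a solution $y$ that is algebraic over $C(z)$. Expand $y$ as a Puiseux series at $z=0$. Some exponent in $1-\gamma_i+\Z$ must occur, and we let $x$ be the least one. The roots of $B$ lie in $[0,1)$, and $1-\gamma_i$ is one of them. If $x<1-\gamma_i$, then $x<0$, so $B(x)\neq0$ and $z^x$ occurs in $L_{F_i}y$. If $x\geq1-\gamma_i$, then $z^{1-\gamma_i}$ does not occur in $L_{F_i}y$. Both cases are impossible.
\end{proof}

\end{document}
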